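\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hg}{\mathcal H_g}
\newcommand{\Ag}{\mathcal A_g}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}

\title[The hyperelliptic Torelli locus to third order]{The hyperelliptic Torelli locus is nowhere geodesic to third order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

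\begin{abstract}
We prove an infinitesimal form of the Coleman--Oort conjecture for hyperelliptic curves. At every hyperelliptic curve of genus $g\geq 27$, no nonzero tangent vector annihilates both the second fundamental form of the hyperelliptic Torelli map and its covariant derivative. Thus the $3$-jet of the period map at any single point rules out a totally geodesic germ through that point. The $2$-jet does not suffice in any genus, and the third order obstruction is a matrix whose rank grows linearly with the rank of the direction. The main tool is an exact formula for the cup product of holomorphic forms on two nearby hyperelliptic curves, whose leading terms are the higher Gaussian maps.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how closely the hyperelliptic Torelli locus can follow a complex geodesic of the Siegel space. In large genus the answer is: to second order at some points, and to third order at none.

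Let $\Hg$ be the moduli space of hyperelliptic curves of genus $g\geq3$, and give $\Ag$ the Siegel metric. The Torelli map $j_h:\Hg\to\Ag$ is an immersion of orbifolds \cite{os}. At a point $[C]$ its second fundamental form is a map
$$\II:\Sym^2H^1(T_C)^+\longrightarrow N=\Sym^2H^0(K_C)^\vee/H^1(T_C)^+ ,$$
where $+$ denotes invariants under the hyperelliptic involution. The dual of $N$ is the space $I_2$ of quadrics through the canonical image of $C$, and the transpose of $\II$ is denoted by $\rho_{HE}$. The \emph{rank} of a tangent vector is its rank as a symmetric form on $H^0(K_C)$. A vector $\xi\neq0$ is \emph{asymptotic} if $\II(\xi,\xi)=0$ \cite{cfp}.

The Coleman--Oort conjecture predicts that for $g\geq8$ no special subvariety of positive dimension is generically contained in the Torelli locus. Its hyperelliptic version was proved by Lu and Zuo \cite{lz} for Shimura curves and by Moonen \cite{moo} in general. A recent preprint of Chen \cite{chen} gives a proof for the whole Torelli locus when $g\geq1000$. All these proofs depend on global invariants of complete families.

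Since special subvarieties are totally geodesic, one expects a local explanation as well: the Torelli locus should be too curved to contain them. This is the motivation for the study of $\II$ in \cite{cf,cfg,fp,fre,cfp}, which builds on the formula of Colombo, Pirola and Tortora \cite{cpt}. For $\Hg$, Frediani and Pirola \cite{fp} bounded the dimension of a totally geodesic germ by $g+1$ in this way. Faro, Frediani and Lacopo \cite{ffl} then used higher Gaussian maps to find all the asymptotic directions in a subspace of dimension $\lfloor g/2\rfloor$ attached to a Weierstrass point. The Schiffer variation at that point is always one of them, so $\II$ by itself cannot exclude geodesic curves.

Our main result is that one more derivative does. Let $\nabla\II$ be the covariant derivative of $\II$ of type $(1,0)$, a cubic form with values in $N$.

\begin{theorem}[See Theorems \ref{low} and \ref{high}]\label{A}
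Let $C$ be any hyperelliptic curve of genus $g\geq27$ and let $0\neq\xi\in H^1(T_C)^+$. Then
$$\II(\xi,\xi)\neq0\qquad\text{or}\qquad\nabla\II(\xi,\xi,\xi)\neq0 .$$
More precisely, let $g\geq3$ and let $\xi$ be asymptotic of rank $r$. Every symmetric form on $H^0(K_C)$ representing $\nabla\II(\xi,\xi,\xi)$ has rank at least $r/3$ if $r\leq g-2$, and at least $(g-26)/9$ if $r\geq g-1$.
\end{theorem}

In particular, for $g\geq27$ the hyperelliptic locus contains no germ of a totally geodesic complex submanifold of positive dimension (Corollary \ref{germ}). For special subvarieties this consequence is known in the wider range $g\geq8$. What is new is that the obstruction occurs at every point, in every direction, and at an order independent of the genus.

The same proof gives a statement about ordinary period matrices, with no reference to the metric.

\begin{theorem}[See Corollary \ref{schw}]\label{B}
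Let $\tau(t)$ be the period matrix of a holomorphic one-parameter family of hyperelliptic curves of genus $g\geq 3$. Wherever $\tau'$ is invertible,
$$\rk\Bigl(\tau'''-\tfrac32\,\tau''(\tau')^{-1}\tau''\Bigr)\geq\frac{g-26}{9}.$$
\end{theorem}

Along the way we describe the asymptotic directions at an arbitrary hyperelliptic curve $y^2=f(x)$. They are governed by a symmetric polynomial $F(x,x')$, of degree at most $g+1$ in each variable, which is the numerator of the Schiffer kernel; see \eqref{eta}.

\begin{theorem}[See Theorem \ref{asym}]\label{C}
The asymptotic directions of rank $r\leq g-2$ are the linear combinations, with nonzero coefficients, of the Schiffer variations at $r$ Weierstrass points on every pair of which $F$ vanishes. Asymptotic directions of larger rank can exist only if $\rk F\leq8$. The curve $y^2=x^{2g+2}-1$ has asymptotic directions of every rank from $1$ to $g$.
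\end{theorem}

So the third order in Theorem \ref{A} is needed in every genus and for every rank.

The proof of Theorem \ref{A} starts from the cup product between a holomorphic form on a curve $C_s$ and one on a nearby curve $C_t$. We express it as a sum of integrals over small triangles, one for each branch point (Theorem \ref{kernel}). On the domain of the Gaussian map $\mu_{2i}$ it vanishes to order $2i+1$ in $t-s$, and its leading coefficient depends only on $\mu_{2i}$ and on the velocities $\lambda_k$ of the branch points $x_k$. The case $i=0$ is Rauch's formula \cite{rauch}; other links between Gaussian maps and periods are in \cite{cpt,fre,ffl}.

If the period map is linear to third order, we commute twice with multiplication by $x$, a device reminiscent of the ad-conditions of \cite{dg}. This produces at least $g-8$ independent equations of trigonal curves with a vertical tangent at each point $(x_k,\lambda_k)$, where the expected number is zero. The invariants of binary cubics and quartics show that this is impossible when $r\geq g-1$, and smaller ranks are treated by a direct computation. Higher Taylor coefficients of the period map at a hyperelliptic curve are also used in \cite{chen}, for arcs that leave $\Hg$, as input to a global argument.

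Our results concern only arcs inside $\Hg$. They do not settle the Coleman--Oort conjecture for non-hyperelliptic curves in the range $8\leq g<1000$. We do not claim that $27$ is optimal; the examples of \cite{fgp} show that it cannot be replaced by $5$.

The paper is organized as follows. Section \ref{s2} describes Gaussian maps and tangent vectors in terms of polynomials. Section \ref{s3} translates $\II$ and $\nabla\II$ into Taylor coefficients. In Section \ref{s4} we prove the formula for the cup product. Section \ref{s5} contains the proof of Theorem \ref{C}, and Section \ref{s6} the proofs of Theorems \ref{A} and \ref{B}.

\section{Gaussian maps and Schiffer variations}\label{s2}

Let $C$ be the curve
$$y^2=f(x)=\prod_{k=1}^{2g+2}(x-x_k),$$
with Weierstrass points $p_k=(x_k,0)$. Write $S_d$ for the space of polynomials in $x$ of degree at most $d$. We identify $S_{g-1}$ with $H^0(K_C)$ by $P\mapsto P\,dx/y$. Then $H^0(K_C)^{\otimes2}$ is the space of polynomials in $x,x'$ of degree at most $g-1$ in each variable.

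The domain of $\mu_{2i}$ consists of the symmetric tensors vanishing to order $2i$ on the diagonal. These are the polynomials $(x'-x)^{2i}R(x,x')$ with $R$ symmetric of degree at most $g-1-2i$ in each variable. Up to a nonzero constant,
\begin{equation}\label{gauss}
\mu_{2i}\bigl((x'-x)^{2i}R\bigr)=R(x,x)\,\frac{dx^{2i+2}}{y^2},
\end{equation}
in agreement with the rank $2g-4i-1$ found in \cite{ffl}. For $i=1$ the domain is $I_2$.

By an \emph{arc} we mean a family $C_t:y^2=f_t(x)=\prod(x-x_k(t))$, with $x_k(t)$ holomorphic near $0$ and $x_k(0)=x_k$. Every holomorphic germ of a curve in the local deformation space of $C$ as a hyperelliptic curve arises in this way. Put $\lambda_k=\dot x_k(0)$, and let $\xi\in H^1(T_C)^+$ be the tangent vector of the arc.

The map $\lambda\mapsto\xi$ is surjective. It sends the $k$-th basis vector to a universal nonzero multiple of the Schiffer variation $\xi_{p_k}$, taken in the coordinate $\sqrt{x-x_k}$. Its kernel consists of the vectors $(v(x_k))_k$ with $v\in S_2$. Such a vector can be added to $\lambda$ by applying a family of M\"obius transformations equal to the identity at $t=0$, which does not change the family of curves.

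We regard polynomials as elements of the algebra $\CC^{2g+2}$ by evaluating them at the $x_k$, and we put
$$\langle u\rangle=\sum_k\frac{u_k}{f'(x_k)},\qquad m_j(P)=\langle\lambda^jP\rangle=\sum_k\frac{\lambda_k^j\,P(x_k)}{f'(x_k)} .$$

\begin{lemma}\label{perp}
For $0\leq a\leq2g$, the orthogonal of $S_a$ under the pairing $\langle uv\rangle$ on $\CC^{2g+2}$ is $S_{2g-a}$.
\end{lemma}

\begin{proof}
The residue theorem for $P\,dx/f$ gives $\langle P\rangle=0$ when $\deg P\leq2g$. The pairing is nondegenerate and the two dimensions add up to $2g+2$.
\end{proof}

By Rauch's formula, which is reproved in Theorem \ref{kernel}, the symmetric form on $H^0(K_C)$ defined by $\xi$ is, up to a constant,
$$\theta(P,Q)=m_1(PQ).$$
Assume $\xi\neq0$ and let $r=\rk\theta$. Set
$$\Ann_d=\{P\in S_d:\ m_1(P\,S_{2g-2-d})=0\},$$
so that $\Ann_{g-1}=\ker\theta$. View $S_d$ as the space of binary forms of degree $d$. Sylvester's theorem \cite[Section 1.3]{ik} says that the spaces $\Ann_d$ are the graded pieces of an ideal generated by two forms, of degrees $r$ and $2g-r$. In particular $\Ann_d=0$ for $d<r$. If $r<g$, there is a form $p$ of degree $r$ with
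\begin{equation}\label{syl}
\Ann_d=p\,S_{d-r}\qquad(r\leq d<2g-r).
\end{equation}
Its divisor on $\PP^1$ depends only on $\xi$.

\section{The second fundamental form and its derivative}\label{s3}

On $H^1(C,\CC)$ we use the symplectic form $(a,b)=\frac1{4\pi i}\int_Ca\wedge b$. Put $E=H^0(K_C)$. A \emph{chart} is the choice of a Lagrangian complement $E'$ of $E$. Along an arc, we identify the cohomology groups of the curves $C_t$ by flat transport. Then $H^0(K_{C_t})$ is the graph of a map $\varphi_t:E\to E'$, and $\Pi(t)(a,b)=(a,\varphi_tb)$ is a symmetric form on $E$. We write
$$\Pi(t)=t\,\Pi_1+t^2\,\Pi_2+t^3\,\Pi_3+\cdots .$$
Note that
\begin{equation}\label{diff}
(a+\varphi_sa,\ b+\varphi_tb)=\bigl(\Pi(t)-\Pi(s)\bigr)(a,b).
\end{equation}
The choice $E'=H^{0,1}(C)$ is the \emph{Harish-Chandra chart}.

\begin{lemma}\label{taylor}
A vector $\xi\neq0$ is asymptotic if and only if it is tangent to an arc with $\Pi_2=0$ in the Harish-Chandra chart. For such arcs, $6\Pi_3$ runs through all the representatives of $\nabla\II(\xi,\xi,\xi)$ in $\Sym^2E^\vee$.
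\end{lemma}

\begin{proof}
In a suitable basis, this chart realizes the Siegel space as $\{Z=Z^T:1-Z\bar Z>0\}$. The K\"ahler potential is a multiple of $-\log\det(1-Z\bar Z)$. If $Z$ and $\bar Z$ are treated as independent variables, the metric tensor is constant on $\bar Z=0$.

Let $T=H^1(T_C)^+$. The branch of the hyperelliptic locus is a graph $w=\phi(v)$, with $v\in T$ and $w\in T^\perp$. Write $\phi=\phi_2+\phi_3+\cdots$ for its expansion in homogeneous terms. Consider the tangent frame $\partial/\partial v_i$ and the conormal frame $dw_a-d\phi_a$. Their Gram matrices are constant on $\bar v=0$, because $\overline{d\phi}$ vanishes there and $T$ is orthogonal to $T^\perp$. Hence the ambient, tangent and normal connection forms vanish on $\bar v=0$. It follows that at the origin
$$\II(\xi,\xi)=2\phi_2(\xi),\qquad\nabla\II(\xi,\xi,\xi)=6\phi_3(\xi).$$
For the arc $v=t\xi+t^2v_2+t^3v_3+\cdots$ we have $\Pi_2=v_2+\phi_2(\xi)$. This is zero exactly when $v_2=0$ and $\phi_2(\xi)=0$. In that case $\Pi_3=v_3+\phi_3(\xi)$, with $v_3\in T$ arbitrary.
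\end{proof}

We also need the known formula for $\II$. The Schiffer kernel $\hat\eta$ is the symmetric bidifferential on $C\times C$ which has a double pole of biresidue $1$ along the diagonal, has no other pole, and has cohomology class of type $(0,1)$ in each variable. By \cite{cpt} and \cite[Sections 2 and 3]{cfg}, for $Q\in I_2$ the Hodge--Gaussian map $\rho$ satisfies, up to nonzero universal constants,
$$\rho(Q)(\xi_p\odot\xi_q)=\hat\eta(p,q)\,Q(p,q)\quad(p\neq q),\qquad\rho(Q)(\xi_p\odot\xi_p)=\mu_2(Q)(p).$$
Moreover $\rho_{HE}(Q)$ is the restriction of $\rho(Q)$ to $H^1(T_C)^+$ \cite[Proposition 5.1]{cf}.

The kernel $\hat\eta$ is invariant under the diagonal action of $\operatorname{Aut}(C)$. Decomposing it under the involution of one factor gives the classical expression
\begin{equation}\label{eta}
\hat\eta=\frac{F(x,x')+yy'}{2(x-x')^2}\,\frac{dx\,dx'}{yy'} .
\end{equation}
Here $F\in\Sym^2S_{g+1}$, and $F(x,x)=f(x)$ because there is no pole on the graph of the involution. We write $\rk F$ for the rank of $F$ as a symmetric form on $S_{g+1}^\vee$. By \eqref{gauss}, $\mu_2(Q)$ vanishes at the Weierstrass points, and so does $F(x,x)$. In the coordinate $\sqrt{x-x_k}$, the value of $(dx/y)^2$ at $p_k$ is $4/f'(x_k)$. Therefore, up to a nonzero constant,
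\begin{equation}\label{rho}
\rho_{HE}\bigl((x'-x)^2R\bigr)(\xi\odot\xi)=\sum_{k,l}\frac{\lambda_k\lambda_l}{f'(x_k)f'(x_l)}\,F(x_k,x_l)\,R(x_k,x_l).
\end{equation}

\section{Periods and higher Gaussian maps}\label{s4}

Fix an arc. For $P\in S_{g-1}$ let $\omega_P(t)$ be the form $P\,dx/y$ on $C_t$. For small $s$ and $t$ define a linear functional $K_{s,t}$ on $S_{g-1}\otimes S_{g-1}$ by
$$K_{s,t}\bigl(P(x)Q(x')\bigr)=\bigl([\omega_P(s)],[\omega_Q(t)]\bigr).$$

\begin{theorem}\label{kernel}
Let $j\geq0$, and let $R(x,x')$ have degree at most $g-1-j$ in each variable. Then
$$\frac{K_{s,t}\bigl((x'-x)^jR\bigr)}{(t-s)^{j+1}}$$
is holomorphic near $s=t=0$, and its value at that point is $\dfrac{1}{j+1}\,m_{j+1}\bigl(R(x,x)\bigr)$.
\end{theorem}

\begin{proof}
Choose disjoint closed discs $U_k$ centred at the points $x_k$. Outside their interiors $f_t/f_s$ has a holomorphic square root close to $1$. It identifies the parts of $C_s$ and $C_t$ lying over this set. The preimage of each $U_k$ is a disc, and the identification extends over these discs to a diffeomorphism inducing the flat transport.

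Outside the discs both forms are holomorphic, so their wedge product vanishes. On the $k$-th disc let $z_k$ be the primitive of $\omega_P(s)$ that vanishes at the Weierstrass point. Both $z_k$ and $\omega_Q(t)$ are odd, so their product descends to $\partial U_k$. By Stokes' theorem,
\begin{equation}\label{stokes}
K_{s,t}\bigl(P(x)Q(x')\bigr)=\frac1{2\pi i}\sum_k\oint_{\partial U_k}z_k\,\omega_Q(t).
\end{equation}

Fix $k$ and put $u=x_k(s)$, $v=x_k(t)$, $\delta=v-u$. On $U_k$ write $f_t(x)=(x-x_k(t))h_t(x)^2$, with $h_t(x)$ holomorphic in $(t,x)$ and nowhere zero. Thus $h_0(x_k)^2=f'(x_k)$, and
$$z_k=\sqrt{x-u}\int_0^1\frac P{h_s}\bigl(u+\nu(x-u)\bigr)\frac{d\nu}{\sqrt\nu},\qquad\omega_Q(t)=\frac{Q(x)\,dx}{h_t(x)\sqrt{x-v}} .$$
The ratio of the two square roots is the branch of $\sqrt{(x-u)/(x-v)}$ that tends to $1$ at infinity. For $\chi$ holomorphic on $U_k$, shrinking the contour to the segment $[u,v]$ gives
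$$\oint_{\partial U_k}\sqrt{\frac{x-u}{x-v}}\ \chi(x)\,dx=2i\delta\int_0^1\sqrt{\frac\sigma{1-\sigma}}\ \chi(u+\sigma\delta)\,d\sigma .$$
Insert this in \eqref{stokes} and substitute $a=\nu\sigma$, $b=1-\sigma$. By linearity we obtain, for every $\Phi\in S_{g-1}\otimes S_{g-1}$,
\begin{equation}\label{triangle}
K_{s,t}(\Phi)=\frac1\pi\sum_k\delta\iint_{\substack{a,b\geq0\\a+b\leq1}}\frac{\Phi(u+a\delta,\ v-b\delta)}{h_s(u+a\delta)\,h_t(v-b\delta)}\,\frac{da\,db}{\sqrt{ab}},
\end{equation}
where $u,v,\delta,h$ depend on $k$.

At the point where $\Phi$ is evaluated, $x'-x=(1-a-b)\delta$. The quotient $\delta/(t-s)$ is holomorphic, with value $\lambda_k$ at the origin. Finally
$$\iint(1-a-b)^j\,\frac{da\,db}{\sqrt{ab}}=\frac{\Gamma(\frac12)^2\,\Gamma(j+1)}{\Gamma(j+2)}=\frac\pi{j+1},$$
and the statement follows.
\end{proof}

Now choose any chart. For $P,Q\in S_{g-3}$ put
$$\Xi(P,Q)=\Pi_3(P,x^2Q)-2\,\Pi_3(xP,xQ)+\Pi_3(x^2P,Q).$$
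This symmetric form is the restriction of $\Pi_3$ to $I_2$. Clearly
\begin{equation}\label{three}
\rk\Xi\leq3\rk\Pi_3 .
\end{equation}

\begin{proposition}\label{L}
We have $\Pi_1=\theta$. If $\Pi_2=0$, there is an endomorphism $L$ of $S_{g-1}$ such that
\begin{equation}\label{L1}
m_1\bigl(P\cdot L(xQ)-xP\cdot LQ\bigr)=\tfrac12m_2(PQ)
\end{equation}
for all $P,Q\in S_{g-2}$, and
\begin{equation}\label{L2}
\Xi(P,Q)+m_1\bigl(LP\cdot L(x^2Q)-2L(xP)\cdot L(xQ)+L(x^2P)\cdot LQ\bigr)=-\tfrac23m_3(PQ)
\end{equation}
for all $P,Q\in S_{g-3}$. Both identities persist if a linear map $S_{g-1}\to\ker\theta$ is added to $L$.
\end{proposition}

\begin{proof}
Let $A_tP\in E=S_{g-1}$ be the projection of $[\omega_P(t)]$ along $E'$, and write $A_t=1+tL+\cdots$. By \eqref{diff},
$$\frac{K_{s,t}\bigl(P(x)Q(x')\bigr)}{t-s}=\bigl(\Pi_1+(s+t)\Pi_2+(s^2+st+t^2)\Pi_3+\cdots\bigr)(A_sP,A_tQ).$$
Theorem \ref{kernel} with $j=0$ gives $\Pi_1=\theta$. If $\Pi_2=0$, the coefficient of $t$ on the right is $\theta(P,LQ)$, and the coefficient of $st$ is $\Pi_3(P,Q)+\theta(LP,LQ)$.

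Apply $K_{s,t}/(t-s)$ to $(x'-x)P(x)Q(x')$. By Theorem \ref{kernel} the term of degree one is $\frac12(t-s)m_2(PQ)$, and comparing coefficients of $t$ gives \eqref{L1}. On $(x'-x)^2P(x)Q(x')$ the term of degree two is $\frac13(t-s)^2m_3(PQ)$, and comparing coefficients of $st$ gives \eqref{L2}. The last assertion holds because the values of $L$ occur only as arguments of $\theta$.
\end{proof}

Given $L$ satisfying \eqref{L1} and \eqref{L2}, put
$$\mathcal Q=\{Q\in S_{g-3}:LQ\in S_{g-3}\},\qquad\alpha Q=L(xQ)-x\,LQ\in S_{g-1}\quad(Q\in\mathcal Q).$$
The space $\mathcal Q$ has codimension at most $2$ in $S_{g-3}$. On it, only the commutator $\alpha$ survives.

\begin{lemma}\label{alpha}
For $Q\in\mathcal Q$ we have
\begin{align}
m_1(P\cdot\alpha Q)&=\tfrac12m_2(PQ)&&(P\in S_{g-2}),\label{a1}\\
\Xi(P,Q)&=2m_1(\alpha P\cdot\alpha Q)-\tfrac23m_3(PQ)&&(P\in\mathcal Q).\label{a2}
\end{align}
\end{lemma}

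\begin{proof}
The first identity is \eqref{L1}. Let $P\in\mathcal Q$. Apply \eqref{L1} to the pair $(LP,xQ)$, and then \eqref{a1} to the pair $(x\,LP,Q)$:
\begin{align*}
m_1\bigl(LP\cdot L(x^2Q)\bigr)&=m_1\bigl(x\,LP\cdot L(xQ)\bigr)+\tfrac12m_2(x\,LP\cdot Q)\\
&=m_1\bigl(x\,LP\cdot(x\,LQ+2\alpha Q)\bigr).
\end{align*}
Add the same identity with $P$ and $Q$ exchanged, and subtract
$$2m_1\bigl(L(xP)\cdot L(xQ)\bigr)=2m_1\bigl((x\,LP+\alpha P)(x\,LQ+\alpha Q)\bigr).$$
The result is $-2m_1(\alpha P\cdot\alpha Q)$. So \eqref{a2} follows from \eqref{L2}.
\end{proof}

\section{Asymptotic directions}\label{s5}

\begin{lemma}\label{support}
Suppose that $1\leq r\leq g-2$ and that $\Pi_2=0$ in some chart. After applying a family of M\"obius transformations, exactly $r$ of the velocities $\lambda_k$ are nonzero.
\end{lemma}

\begin{proof}
Let $p$ be as in \eqref{syl}. Since $\lambda p$ is orthogonal to $S_{2g-2-r}$, Lemma \ref{perp} gives $q\in S_{r+2}$ with $\lambda_kp(x_k)=q(x_k)$ for all $k$.

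Let $P\in p\,S_{g-2-r}$. Both $P$ and $xP$ belong to $\ker\theta$, so \eqref{L1} gives $m_2(PQ)=0$ for all $Q\in S_{g-2}$. The products $PQ$ span $p\,S_{2g-4-r}$, and $m_2(pR)=m_1(qR)$ for every polynomial $R$. Hence $q\in\Ann_{r+2}$. As $r+2<2g-r$, we get $q=pv$ with $v\in S_2$.

Thus $\lambda_k=v(x_k)$ whenever $p(x_k)\neq0$. After subtracting $v$, at most $r$ velocities are nonzero. Since $\rk\theta=r$, there are exactly $r$.
\end{proof}

\begin{theorem}\label{asym}
Let $C$ be a hyperelliptic curve of genus $g\geq3$, and let $\xi\in H^1(T_C)^+$ have rank $r\geq1$.
\begin{enumerate}
\item If $r\leq g-2$, then $\xi$ is asymptotic if and only if $\xi=\sum_{k\in D}c_k\xi_{p_k}$, where $|D|=r$, all $c_k$ are nonzero, and $F(x_k,x_l)=0$ for all $k,l\in D$.
\item If $r\geq g-1$ and $\xi$ is asymptotic, then $\rk F\leq8$.
\item If $C$ is $y^2=x^{2g+2}-1$, then $\II$ vanishes on a subspace of dimension $g+1$ which contains vectors of every rank from $1$ to $g$.
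\end{enumerate}
\end{theorem}

\begin{proof}
(1) The condition is sufficient by \eqref{rho}. Conversely, let $\xi$ be asymptotic. By Lemmas \ref{taylor} and \ref{support}, we may assume that the support $D$ of $\lambda$ has $r$ elements. Polynomials in $S_{g-3}$ take arbitrary values at $r\leq g-2$ points. So the vanishing of \eqref{rho} for all symmetric $R$ forces $F(x_k,x_l)=0$ for $k,l\in D$.

(2) Since $\Ann_{g-3}=0$, the functionals $m_1(P\,\cdot)$ with $P\in S_{g-3}$ form a subspace of codimension $4$ in $S_{g+1}^\vee$. By \eqref{rho} it is isotropic for $F$. Hence $\rk F\leq8$.

(3) The automorphisms $(x,y)\mapsto(\epsilon x,y)$ with $\epsilon^{2g+2}=1$ give $F(\epsilon x,\epsilon x')=F(x,x')$. So only the monomials $1$ and $(xx')^{g+1}$ occur in $F$, and $F(x,x)=f(x)$ yields $F=(xx')^{g+1}-1$. By \eqref{rho}, $\II$ vanishes on the span of the Schiffer variations over the $(g+1)$-th roots of unity. These are independent, because a nonzero $v\in S_2$ cannot vanish at the other $g+1$ branch points. A sum of $r\leq g$ of them has rank $r$.
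\end{proof}

\begin{remark}
A nonzero combination of the higher Schiffer variations $\xi_{p_k}^1,\xi_{p_k}^3,\dots,\xi_{p_k}^{2g-5}$ has rank at most $g-2$, and the form $p$ in \eqref{syl} is a power of $x-x_k$. By (1), it is asymptotic only if it is a multiple of $\xi_{p_k}$. This contains \cite[Theorem 1.3]{ffl}. By (3), the bound $g+1$ of \cite{fp} is attained by an isotropic subspace in every genus.
\end{remark}

\section{The third order obstruction}\label{s6}

Throughout this section we consider an arc with $\xi\neq0$ and a chart in which $\Pi_2=0$. For directions of rank at most $g-2$ the obstruction can be computed exactly. In view of \eqref{gauss}, it factors through the second Gaussian map.

\begin{theorem}\label{low}
Assume $r\leq g-2$, and normalize the velocities as in Lemma \ref{support}. Then
$$\Xi(P,Q)=-\frac16\sum_k\frac{\lambda_k^3\,P(x_k)Q(x_k)}{f'(x_k)}\qquad(P,Q\in S_{g-3}).$$
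In particular $\rk\Xi=r$ and $\rk\Pi_3\geq r/3$.
\end{theorem}

\begin{proof}
Let $D$ be the support of $\lambda$. The kernel of $\theta$ contains all multiples of $\prod_{k\in D}(x-x_k)$ in $S_{g-1}$, so $S_{g-1}=S_{g-3}+\ker\theta$. By Proposition \ref{L} we may assume that $L$ takes values in $S_{g-3}$. Then $\mathcal Q=S_{g-3}$.

Polynomials in $S_{g-3}$ take arbitrary values at the points $x_k$, $k\in D$. So \eqref{a1} gives $(\alpha Q)(x_k)=\frac12\lambda_kQ(x_k)$ for $k\in D$. Hence $m_1(\alpha P\cdot\alpha Q)=\frac14m_3(PQ)$, and \eqref{a2} becomes $\Xi(P,Q)=-\frac16m_3(PQ)$. By the same interpolation property this form has rank $r$. We conclude by \eqref{three}.
\end{proof}

For the two remaining ranks we study the finite set
$$Z=\{(x_k,\lambda_k):1\leq k\leq 2g+2\}$$
in a plane with coordinates $(x,w)$. Give $x$ weight $1$ and $w$ weight $2$, and let $\wt$ denote the weighted degree. Let $\mathcal C$ be the $\CC[x]$-module of polynomials $H(x,w)$, of degree at most $3$ in $w$, such that $H$ and $\partial_wH$ vanish on $Z$. Let $\mathcal C_d$ be the subspace where $\wt H\leq d$. The space $\mathcal C_{g+3}$ is defined by $4g+4$ linear conditions on $4g+4$ coefficients.

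\begin{proposition}\label{many}
We have $\dim\mathcal C_{g+3}\geq g-8-\rk\Xi$.
\end{proposition}

\begin{proof}
On $V=S_{g-1}\oplus w\,S_{g-3}$ consider the symmetric form
$$M(u,u')=\sum_k\frac1{f'(x_k)}\int_0^{\lambda_k}u(x_k,w)\,u'(x_k,w)\,dw .$$
Thus $M(P,Q)=m_1(PQ)$, $M(P,wQ)=\frac12m_2(PQ)$ and $M(wP,wQ)=\frac13m_3(PQ)$. We first show that its radical is large.

For $Q\in\mathcal Q$ put $u_Q=wQ-\alpha Q$. By \eqref{a1}, $u_Q$ is orthogonal to $S_{g-2}$. Let $\mathcal Q'\subset\mathcal Q$ be the subspace where $u_Q$ is orthogonal to all of $S_{g-1}$. It has codimension at most $3$ in $S_{g-3}$. So $U=\{u_Q:Q\in\mathcal Q'\}$ has dimension at least $g-5$, and $S_{g-1}\oplus U$ has codimension at most $3$ in $V$.

Let $P,Q\in\mathcal Q'$. The relation $M(u_P,\alpha Q)=0$ reads $\frac12m_2(P\cdot\alpha Q)=m_1(\alpha P\cdot\alpha Q)$. Together with \eqref{a2} it gives
$$M(u_P,u_Q)=M(wP,u_Q)=\tfrac13m_3(PQ)-m_1(\alpha P\cdot\alpha Q)=-\tfrac12\,\Xi(P,Q).$$
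So at most $\rk\Xi$ linear conditions make an element of $U$ orthogonal to $S_{g-1}\oplus U$. At most three more make it orthogonal to $V$. The radical of $M$ therefore has dimension at least $g-8-\rk\Xi$.

Now let $u$ be in the radical. The vector $\bigl(\int_0^{\lambda_k}u(x_k,w)\,dw\bigr)_k$ is orthogonal to $S_{g-1}$. By Lemma \ref{perp} there is $\gamma\in S_{g+1}$ such that $G=\gamma+\int_0^wu$ vanishes on $Z$. Integrating by parts,
$$\int_0^{\lambda_k}w\,u(x_k,w)\,dw=-\int_0^{\lambda_k}G(x_k,w)\,dw .$$
This vector is orthogonal to $S_{g-3}$. So there is $\varepsilon\in S_{g+3}$ such that $H=\varepsilon+\int_0^wG$ vanishes on $Z$. Then $H\in\mathcal C_{g+3}$ and $\partial_w^2H=u$. Hence the image of $\mathcal C_{g+3}$ under $\partial_w^2$ contains the radical.
\end{proof}

The next statement holds for an arbitrary vector $\lambda$.

\begin{proposition}\label{few}
Let $c\geq1$ and $g\geq3c+9$. If $\dim\mathcal C_{g+3}\geq g-2-c$, then $r\leq g-2$.
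\end{proposition}

\begin{proof}
The spaces $\mathcal C_d$ are the spaces of sections of the twists of a vector bundle of rank $4$ on $\PP^1$. This bundle splits. So $\mathcal C$ has a basis $H_1,\dots,H_4$, of weights $d_1\leq\dots\leq d_4$, such that
\begin{equation}\label{split}
\dim\mathcal C_d=\sum_i\max(0,d-d_i+1).
\end{equation}
We regard the $H_i$ as binary cubics over $\CC(x)$, allowing $w=\infty$ as a root. Accordingly, a linear form means a polynomial $a(x)w+b(x)$, possibly with $a=0$. It is primitive if $a$ and $b$ are coprime.

\smallskip
\emph{Step 1: $d_3>g+3$.} The expression
$$[H,\tilde H]=\sum_{j=0}^3(-1)^j\,\partial_w^{3-j}H\cdot\partial_w^j\tilde H$$
does not depend on $w$, and it is a nondegenerate alternating form on cubics. For $H,\tilde H\in\mathcal C_{g+3}$ it is a polynomial in $x$ of degree at most $2g$. Evaluating on $Z$ shows that it has $2g+2$ roots, so it is zero. Hence $\mathcal C_{g+3}$ spans a space of dimension at most $2$ over $\CC(x)$.

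\smallskip
\emph{Step 2: $d_1\leq g$ and $H_1$ has a multiple root.} Suppose first that $d_2>g+3$. Then \eqref{split} gives $d_1\leq c+6\leq g$. The discriminant of $H_1$ has degree at most $4d_1-12\leq4c+12<2g+2$. It vanishes at every $x_k$, so it is zero.

Suppose now that $d_2\leq g+3$. Then \eqref{split} gives $d_1+d_2\leq g+10+c\leq 2g$, so again $d_1\leq g$. The Wronskian
$$\Omega=H_1\,\partial_wH_2-H_2\,\partial_wH_1=a_0w^4+4a_1w^3+6a_2w^2+4a_3w+a_4$$
is a nonzero binary quartic of weight at most $g+8+c$. Thus $\deg a_j\leq g+c+2j$. Its two invariants
$$I=a_0a_4-4a_1a_3+3a_2^2,\qquad J=a_0a_2a_4+2a_1a_2a_3-a_0a_3^2-a_1^2a_4-a_2^3$$
satisfy
$$\deg I\leq2g+2c+8<4g+4,\qquad\deg J\leq3g+3c+12<4g+4 .$$

Fix $k$ and translate $w$ so that $\lambda_k=0$. This does not change $I$ or $J$. The coefficients of $1$ and $w$ in $H_1$ and $H_2$ are now divisible by $x-x_k$. Therefore $a_1,a_2,a_3$ are divisible by $x-x_k$, and $a_4$ is divisible by $(x-x_k)^2$. It follows that $I$ and $J$ vanish doubly at each of the $2g+2$ points $x_k$. By the degree bounds, $I=J=0$.

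A quartic with $I=J=0$ has a root of multiplicity at least three. This root is unique, hence defined over $\CC(x)$. So $\Omega=e\,\ell^3\tilde\ell$, with $e\in\CC[x]$ and with $\ell,\tilde\ell$ primitive linear forms. We have just seen that $\Omega(x_k,w)$ is a scalar multiple of $(w-\lambda_k)^4$. So for every $k$, either $e(x_k)=0$, or $\ell$ and $\tilde\ell$ become proportional at $x_k$. The polynomial $e\cdot\det(\ell,\tilde\ell)$ thus has $2g+2$ roots, while its degree is at most $\wt\Omega<2g+2$. It is therefore zero, and $\Omega$ has a fourfold root.

Let $a<b\leq3$ be the orders of vanishing at this root of the pencil spanned by $H_1$ and $H_2$. The Wronskian vanishes there to order $a+b-1=4$, so $a=2$. In particular $H_1$ has a multiple root.

\smallskip
\emph{Step 3: conclusion.} The multiple root of $H_1$ is defined over $\CC(x)$. So $H_1=\ell^2\ell_1$ for linear forms $\ell,\ell_1$ with polynomial coefficients. Let $D$ be the set of $k$ such that $\ell(x_k,\lambda_k)\neq0$. For $k\in D$ the polynomial $\ell_1(x_k,w)$ has degree at most one and a double root, so it is zero. Hence $\ell\cdot\prod_{k\in D}(x-x_k)$ divides $H_1$, and it vanishes on $Z$.

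Write this polynomial as $pw+q$. Its weight is at most $d_1\leq g$, so $\deg p\leq g-2$ and $\deg q\leq g$. We have $p\neq0$, since otherwise $q$ would be a nonzero polynomial with $2g+2$ roots. For $P\in S_g$, Lemma \ref{perp} gives $m_1(pP)=-\langle qP\rangle=0$. So $p$ and $xp$ lie in $\ker\theta$, and $r\leq g-2$.
\end{proof}

\begin{theorem}\label{high}
If $r\geq g-1$, then $\rk\Pi_3\geq(g-26)/9$.
\end{theorem}

\begin{proof}
Put $c=6+3\rk\Pi_3$. By Proposition \ref{many} and \eqref{three}, $\dim\mathcal C_{g+3}\geq g-2-c$. Since $r\geq g-1$, Proposition \ref{few} forces $g\leq3c+8=26+9\rk\Pi_3$.
\end{proof}

Theorem \ref{A} follows from Theorems \ref{low} and \ref{high}, applied in the Harish-Chandra chart, together with Lemma \ref{taylor}. The freedom to use other charts gives Theorem \ref{B}.

\begin{corollary}\label{schw}
Let $\tau(t)$ be the period matrix of an arc, and assume that $\tau'(0)$ is invertible. Then $\tau'''-\frac32\tau''(\tau')^{-1}\tau''$ has rank at least $(g-26)/9$ at $t=0$.
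\end{corollary}

\begin{proof}
Up to a constant factor, $\Pi(t)=\tau(t)-\tau(0)$ is the expression of the arc in the chart given by the classes with vanishing $a$-periods. Its expressions in the other charts are $\tilde\Pi=\Pi(1+S\Pi)^{-1}$, with $S$ an arbitrary constant symmetric matrix. For $S=\Pi_1^{-1}\Pi_2\Pi_1^{-1}$ one finds $\tilde\Pi_2=0$ and
$$\tilde\Pi_3=\Pi_3-\Pi_2\Pi_1^{-1}\Pi_2=\tfrac16\bigl(\tau'''-\tfrac32\tau''(\tau')^{-1}\tau''\bigr)(0).$$
Now apply Theorem \ref{high}.
\end{proof}

\begin{corollary}\label{germ}
Let $Y$ be a germ of a complex submanifold of $\Hg$ which is totally geodesic in $\Ag$. For every $g\geq3$, all nonzero tangent vectors to $Y$ have rank at least $g-1$. If $g\geq27$, then $Y$ is a point.
\end{corollary}

\begin{proof}
The form $\II$ vanishes on the tangent bundle of $Y$, and $Y$ is totally geodesic in $\Hg$. Differentiating along $Y$ shows that $\nabla\II$ vanishes on the tangent bundle of $Y$ as well. Both assertions now follow from Theorem \ref{A}.
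\end{proof}

\end{document}
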